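# A Goldschmidt theorem for 2-blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhou proved that a 2-block is inertial if its defect group is abelian and has no direct factor of order 2. We extend this to arbitrary defect groups and fusion systems. If $A$ is a strongly closed abelian subgroup with no direct factor $C_2\times C_2$, then the block is basically Morita equivalent to its Brauer correspondent in $N_G(A)$. The same holds for every normal subgroup of the fusion system, apart from an explicit obstruction coming from the simple groups of Lie rank one in characteristic 2.

## 1. Introduction

Fix a complete discrete valuation ring $\mathcal O$ of characteristic 0, with algebraically closed residue field $k$ of characteristic 2 and with a sufficiently large field of fractions. Let $G$ be a finite group and $b$ a block idempotent of $\mathcal OG$, which we identify with its image in $kG$. Let $(P,e_P)$ be a maximal $b$-Brauer pair and $\mathcal F$ its fusion system. For $Q\le P$, let $(Q,e_Q)\le(P,e_P)$, and let $b_Q$ be the block of $N_G(Q)$ covering $e_Q$.

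A Morita equivalence between blocks is *basic* if its bimodule has an endopermutation source [P2]. The block $b$ is *inertial* if it is basically Morita equivalent to $b_P$.

Using the classification in [EKKS], Zhang and Zhou [ZZ] showed that $b$ is inertial when $P\cong C_{2^{n_1}}\times\cdots\times C_{2^{n_t}}$ with all $n_i\ge2$. For non-abelian $P$, Morita classifications are known for Suzuki 2-groups [Ea] and for controlled blocks with 2-generated defect groups [Ga]. We make no assumption on $P$, and $N_G(P)$ need not control fusion.

**Theorem 1.1.** *Let $A$ be an abelian, strongly $\mathcal F$-closed subgroup of $P$. If $A$ has no direct factor $C_2\times C_2$, then $b$ is basically Morita equivalent to $b_A$.*

The case $A=P$ contains the theorem of [ZZ]. For principal blocks, Theorem 1.1 follows from Goldschmidt's theorem [Go]. The condition on $A$ is optimal: for any abelian 2-group $A_1$, the principal blocks of $\mathfrak A_5\times A_1$ and $\mathfrak A_4\times A_1$ have different Cartan matrices.

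The *Bender groups* are the simple groups $PSL_2(2^n)$, $PSU_3(2^n)$ and $Sz(2^n)$. Put $R=O_2(\mathcal F)$. We call a cyclic subgroup $H\le \mathrm{Aut}_{\mathcal F}(R)$ of odd order a *Bender torus* of $\mathcal F$ if

- its image in $\mathrm{Out}_{\mathcal F}(R)$ is subnormal, and
- $[R,H]\rtimes H$, modulo its centre, is isomorphic to a Borel subgroup of a Bender group.

**Theorem 1.2.** *Let $Q$ be a normal subgroup of $\mathcal F$ which is centralized by every Bender torus of $\mathcal F$. Then $b$ is basically Morita equivalent to $b_Q$.*

No Bender group can be left out of the definition. Its principal block has a simple module of dimension 2, 8 or 4 respectively, while the simple modules of its Borel subgroup have dimension 1. A Morita equivalence over $\mathcal O$ between these blocks would preserve heights and decomposition numbers, and hence the parity of these dimensions.

Section 2 reduces every 2-block to one whose components of Lie type in odd characteristic carry isolated blocks. Section 3 compares fusion along normal subgroups. Section 4 treats the remaining components, using the classification of finite simple groups. Standard facts on blocks, fusion systems and reductive groups can be found in [Li], [AKO] and [CE].

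## 2. Reduced 2-blocks

**2.1.** We use three known reductions.

(a) Basic Morita equivalences compose, and they preserve defect groups and fusion systems [P2, Chapter 7]. They lift from $k$ to $\mathcal O$ [KL, Theorem 1.13]. If $Q$ and $Q'$ correspond under a basic Morita equivalence between $b$ and $b'$, then $b_Q$ and $b'_{Q'}$ are basically Morita equivalent [PZ].

(b) (Fong–Reynolds) If $b$ covers a block $c$ of $N\unlhd G$, then $b$ is basically Morita equivalent to a block of the stabilizer of $c$.

(c) [KP] If $c$ is moreover $G$-stable and nilpotent, with defect group $D$, then $b$ is basically Morita equivalent to a block of a group $G'$ with $G'/(Z\times D)\cong G/N$, where $Z$ is central of odd order.

A block is *quasi-primitive* if all blocks of normal subgroups that it covers are stable. A quasi-simple group $X$ is *of odd type* if it is a quotient of $\mathbf K^F$, where $\mathbf K$ is simple and simply connected in odd characteristic and $F$ is a Frobenius map. A block $c$ of such a group has a semisimple label $s\in\mathbf K^{*F}$ of odd order. It is *isolated* if $C^\circ_{\mathbf K^*}(s)$ lies in no proper Levi subgroup.

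We call $(X,c)$ *terminal* if $X$ is quasi-simple, $c$ is faithful and not nilpotent, and $c$ is isolated in case $X$ is of odd type.

**Theorem 2.2.** *Every block is basically Morita equivalent to a quasi-primitive block $b$ of a group $G$ such that $O_{2'}(G)\le Z(G)$ and each component of $G$, together with its block below $b$, is terminal.*

We first recall results of Bonnafé, Dat and Rouquier. Let $\mathbf G$ be connected reductive in odd characteristic. A *series* means a rational series of pairs $(\mathbf T,\theta)$ with $\theta$ of odd order. A series with label $s$ defines a central idempotent $e_s^{\mathbf G}$. We write $\Phi(s)$ for the root system of $C^\circ_{\mathbf G^*}(s)$. For a parabolic subgroup $\mathbf L\mathbf U$ with $F$-stable Levi complement $\mathbf L$, put
$$Y_{\mathbf U}=\{x\mathbf U\in\mathbf G/\mathbf U: x^{-1}F(x)\in\mathbf UF(\mathbf U)\}.$$

**(D1)** If $C^\circ_{\mathbf G^*}(s)\le\mathbf L^*$, then $H^*_c(Y_{\mathbf U},k)e_s^{\mathbf L}$ is concentrated in degree $\dim Y_{\mathbf U}$. If $C_{\mathbf G^*}(s)\le\mathbf L^*$, it induces a Morita equivalence between $k\mathbf G^Fe_s^{\mathbf G}$ and $k\mathbf L^Fe_s^{\mathbf L}$ [BR, §11], and corresponding blocks have a common defect group [BDR, Theorem 7.7].

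**(D2)** This bimodule is independent of $\mathbf U$ [BDR, Theorems 6.2 and 7.2]. We need the form of the isomorphism. For two choices $\mathbf U,\mathbf U'$, let
$$Y_{\mathbf U,\mathbf U'}=\{(x\mathbf U,y\mathbf U'):x^{-1}y\in\mathbf U\mathbf U',\ y^{-1}F(x)\in\mathbf U'F(\mathbf U)\}.$$
One compares this variety with $Y_{\mathbf U}$ by restricting to the closed subvariety where $x\mathbf U\in Y_{\mathbf U}$ and projecting. One compares $Y_{\mathbf U',F(\mathbf U)}$ with $Y_{\mathbf U'}$ in the same way. The two comparisons are joined by $(x\mathbf U,y\mathbf U')\mapsto(y\mathbf U',F(x\mathbf U))$. All these maps commute with any automorphism of $\mathbf G$ that commutes with $F$ and normalizes $\mathbf L$, $\mathbf U$ and $\mathbf U'$.

**(D3)** [BDR, §4, especially Theorem 4.14] Let $g$ be an automorphism of $\mathbf G$ of 2-power order commuting with $F$. Send a pair $(\mathbf S,\theta)$ of $C^\circ_{\mathbf G}(g)$ to $(C_{\mathbf G}(\mathbf S),\theta^+)$, where $\theta^+$ is the $g$-invariant extension of $\theta$ of odd order. This induces a map on series. The Brauer homomorphism sends the idempotent of a $g$-stable series to the sum of the idempotents of its preimages.

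Iterating gives the same statement for a 2-group $V$ of automorphisms. Suppose that $V$ normalizes $\mathbf L$, $\mathbf U$ and $e_s^{\mathbf L}$, and that $C^\circ_{\mathbf G^*}(s)\le\mathbf L^*$. Then each series in $\mathrm{Br}_V(e_s^{\mathbf L})$ satisfies the same centralizer condition for $C^\circ_{\mathbf L}(V)\le C^\circ_{\mathbf G}(V)$.

**2.3.** Until Proposition 2.6, let $b$ be quasi-primitive, and let $X$ be a component of odd type whose block $c$ is neither nilpotent nor isolated. Let $N$ be the normal closure of $X$ in $G$.

As in Ruhstorfer's work [Ru1], we make field automorphisms algebraic by restricting scalars. By [GLS, §2.5], each automorphism of $X$ comes from a unique automorphism of the Weil restriction of $\mathbf K$ to the prime field. The only exceptions are the automorphisms of $G_2(3^n)$ that exchange root lengths. These do not stabilize $c$, since in that case $\Phi(s)$ has rank one.

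Take one copy of this Weil restriction for each conjugate of $X$. We obtain a simply connected group $\mathbf G_{\rm sc}$ with a Frobenius map $F$, an algebraic action of $G$ commuting with $F$, and an equivariant isomorphism $\mathbf G_{\rm sc}^F/Z\cong N$ with $Z$ central.

Let $\mathbf T_0$ be the abstract Cartan torus of $\mathbf G_{\rm sc}$, on which inner automorphisms act trivially. Let $\mathbf G$ be the central product of $\mathbf G_{\rm sc}$ and $\mathbf T_0$ over $Z(\mathbf G_{\rm sc})$, divided by $Z$. Then $Z(\mathbf G)$ is connected, $N\unlhd\mathbf G^F$, and $\mathbf G^F/N$ is abelian with character group $Z(\mathbf G^*)^F$. The group
$$\hat G=(\mathbf G^F\rtimes G)/\{(n^{-1},n):n\in N\}$$
acts on $\mathbf G$, and it satisfies $\hat G=\mathbf G^FG$ and $\mathbf G^F\cap G=N$.

The blocks of $\mathbf G^F$ above the block of $N$ covered by $b$ have labels $sz$, where $s$ is fixed and $z\in O_{2'}(Z(\mathbf G^*)^F)$. Let $\mathbf L^*$ be the smallest Levi subgroup containing the connected group $C_{\mathbf G^*}(s)$. It contains no simple factor of $\mathbf G^*$. Let $\mathbf L$ be dual to $\mathbf L^*$ and put $L=\mathbf L^F$.

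Let $e$ be the sum of the distinct $e_{sz}^{\mathbf L}$, and $e'$ the sum of the distinct $e_{sz}^{\mathbf G}$. Both are invariant under twisting by characters of $\mathbf G^F/N$, so both lie in $\mathcal ON$. Moreover $e'$ is $\hat G$-stable, $be'=b$, and $e'$ determines the $\mathbf G^F$-class of $(\mathbf L,e)$. Since $\mathbf G^F=NL$, we get
$$\hat G=NI,\qquad\text{where } I=N_{\hat G}(\mathbf L,e).$$
An element conjugating $sz$ to $sz'$ normalizes $\mathbf L^*$, and it lies in $\mathbf L^*$ if $z=z'$. By duality:

$(\ast)$ *The group $(I\cap\mathbf G^F)/L$ permutes the $e_{sz}^{\mathbf L}$ freely, and its orbits correspond bijectively to the $e_{sz}^{\mathbf G}$.*

Let $S/L$ be a Sylow 2-subgroup of $I/L$.

**Lemma 2.4.** *The group $S$ normalizes a parabolic subgroup $\mathbf L\mathbf U$ with Levi complement $\mathbf L$.*

*Proof.* The number of idempotents $e_{sz}^{\mathbf L}$ is odd, so we may assume that $S$ fixes $e_s^{\mathbf L}$. The automorphisms of the root datum induced by $\mathbf LS$ form an extension of the Weyl group $W_{\mathbf L}$ by a 2-group, and they preserve the $W_{\mathbf L}$-orbit of $s$. Hence $W_{\mathbf L}$ has a supplement $\Gamma$ which is a 2-group and fixes $s$.

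Let $\Phi_L\subseteq\Phi$ be the root systems of $\mathbf L^*\le\mathbf G^*$. Let $E$ be the space of $\Gamma$-fixed vectors in $\mathbb Q\Phi$ orthogonal to $\Phi_L$, and put $\Phi'=\Phi\cap E^\perp$. It suffices to prove $\Phi'=\Phi_L$, since a generic vector of $E$ then defines the required parabolic subgroup.

For $\alpha\in\Phi'$ put $\beta=\sum_{\gamma\in\Gamma}\gamma\alpha$. Then
$$\beta\in\mathbb Q\Phi_L\cap\mathbb Z\Phi=\mathbb Z\Phi_L,\qquad \beta(s)=\alpha(s)^{|\Gamma|}.$$
The element $s$ is isolated of odd order in $\mathbf L^*$, which has no factor $E_8$. By the Borel–de Siebenthal classification, $3\,\mathbb Z\Phi_L\subseteq\mathbb Z\Phi(s)$. Therefore $\alpha(s)^3=1$ for all $\alpha\in\Phi'$.

The connected centralizer of an element of order dividing 3 in a simple adjoint group is semisimple or a Levi subgroup. So $\Phi(s)$ meets each irreducible component $\Psi$ of $\Phi'$ in a subsystem which has full rank or is parabolic. In the first case $\Psi\subseteq\Phi_L$. In the second case $\Phi_L$ and $\Phi(s)$ agree on $\Gamma\Psi$. Then for $\alpha\in\Psi$ we have $\beta\in\mathbb Z\Phi(s)$, so $\alpha(s)=1$ and again $\alpha\in\Phi_L$. ∎

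For $L\le T\le I$ put $\Delta_T=\{(g,h)\in\hat G\times T:gN=hN\}$. Let $M=H_c^{\dim Y_{\mathbf U}}(Y_{\mathbf U},k)e$.

The variety $Y_{\mathbf U}$ is the disjoint union, indexed by $\mathbf G^F/N$, of the translates of the image of the corresponding variety for $\mathbf G_{\rm sc}$. Thus $M$ is graded by $\mathbf G^F/N$, and it is induced from its identity component, a $k\Delta_L$-module $M_0$.

If $T$ normalizes $\mathbf U$, the action $x\mathbf U\mapsto gxh^{-1}\mathbf U$ extends $M_0$ to a $k\Delta_T$-module $M_T(\mathbf U)$. The maps in (D2) are also defined for $\mathbf G_{\rm sc}$, so they preserve the grading. Hence
$$M_T(\mathbf U)\cong M_T(\mathbf U')\quad\text{whenever $T$ normalizes both $\mathbf U$ and $\mathbf U'$.}\tag{1}$$

**Lemma 2.5.** *The restriction of $M_S(\mathbf U)$ to any 2-subgroup $\Pi$ of $\Delta_S$ is an endopermutation module.*

*Proof.* We use Rickard's method of endo-split resolutions. By [Ri], $M$ is the cohomology of a bounded complex $\mathcal C$ of permutation $k\Pi$-modules, whose Brauer construction at $V\le\Pi$ is computed from the fixed point variety $Y_{\mathbf U}^V$.

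If this variety is non-empty, then $V$ is conjugate under $\mathbf G^F\times1$ to the diagonal of a 2-subgroup $V_1\le S$. The fixed point variety is then induced from the Deligne–Lusztig variety of $C^\circ_{\mathbf G}(V_1)$ attached to $C_{\mathbf U}(V_1)$ [BDR, §3]. The cohomology of $\mathcal C(V)$ is the part of its cohomology cut out by $\mathrm{Br}_{V_1}(e)$. By (D3) and (D1), this lies in a single degree.

So every Brauer construction of $\mathcal C\otimes_k\mathcal C^*$ has cohomology only in degree 0. A map of permutation $k\Pi$-modules which is surjective on all Brauer quotients is split, and dually [Bo, §6]. Removing contractible summands from both ends, we see that $M\otimes_kM^*$ is a permutation module. The assertion passes to the direct summand $M_S(\mathbf U)$. ∎

Write $\nu(G)$ for the product of the orders of the non-abelian composition factors of $G$. It does not increase on passing to subgroups.

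**Proposition 2.6.** *The block $b$ is basically Morita equivalent to a block of a group $G'$ with $\nu(G')<\nu(G)$.*

*Proof.* By (D1), the bimodule $M$ has endomorphism algebra $Z(kLe)$. So $C=\mathrm{End}_{k\Delta_L}(M_0)=Z(kLe)\cap kN$ is commutative. Write $C^\times=C_0^\times\times(1+J(C))$, where $C_0$ is spanned by the idempotents of $C$.

By (1) with $T=L$, the module $M_0$ is $\Delta_I$-stable. Its Clifford extension is an exact sequence
$$1\to C^\times\to\mathcal U\to I/L\to1.$$
Isomorphism classes of extensions of $M_0$ to $\Delta_T$ correspond to $C^\times$-classes of splittings over $T/L$. Let $\sigma$ be the splitting over $S/L$ given by $M_S(\mathbf U)$.

The abelian group $1+J(C)$ has 2-power exponent. Since $\mathcal U/C_0^\times$ splits over the Sylow subgroup $S/L$, it splits over $I/L$. Relative to one such splitting, $\sigma$ defines a class in $H^1(S/L,1+J(C))$. This class is stable, by (1) applied to $T=S\cap{}^hS$ and $\mathbf U'={}^h\mathbf U$ for $h\in I$. By the stable elements theorem, some splitting of $\mathcal U/C_0^\times$ extends $\sigma$.

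The group $C_0^\times$ is divisible and has no 2-torsion. So the preimage in $\mathcal U$ of this splitting has a finite subgroup $\Lambda$ mapping onto $I/L$, with kernel $\mu\le C_0^\times$ of odd order. As $H^1(S/L,C_0^\times)=0$, we may assume that $\Lambda$ contains the image of $\sigma$.

Put $I'=I\times_{I/L}\Lambda$. Then $M_0$ extends to the group
$$\Delta'=\{(g,h)\in\hat G\times I':g\text{ and }h\text{ have the same image in }\hat G/N\}.$$
On a Sylow 2-subgroup of $\Delta'$ this extension agrees with $M_S(\mathbf U)$.

Let $B$ be the direct factor of $kI'e$ in which each element of $\mu$ is identified with the element of $C_0$ that acts in the same way on $M_0$. It is a crossed product of $kLe$ with $I/L$. Both $k\hat Ge'$ and $B$ are strongly graded by $\hat G/N$. Inducing $M_0$ from $\Delta'$ gives a graded $(k\hat Ge',B)$-bimodule $\hat M$.

The part of $\hat M$ over $\mathbf G^F/N$ is $M$. By $(\ast)$, the corresponding part of $B$ is a product of full matrix algebras over algebras $kLe_{sz}^{\mathbf L}$, one for each $e_{sz}^{\mathbf G}$. By (D1), this part of $\hat M$ induces a Morita equivalence.

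A graded bimodule over strongly graded algebras induces a Morita equivalence if and only if its identity component does [Mar]. Hence the part of $\hat M$ over $G/N$ induces a Morita equivalence between $kGe'$ and a direct factor of $kG'$, where $G'$ is the preimage of $G\cap I$ in $I'$. This bimodule is induced from a restriction of the $k\Delta'$-module $M_0$. By Lemma 2.5 its summands have endopermutation sources, and 2.1(a) lifts the equivalence to $\mathcal O$.

Finally, $G=N(G\cap I)$, and $N\cap I$ is a proper subgroup of the perfect group $N$. So $\nu(N\cap I)<|N/Z(N)|=\nu(N)$, and $\nu(G')<\nu(G)$. ∎

*Proof of Theorem 2.2.* Choose $(G,b)$ in the given equivalence class so that
$$(\nu(G),\ |G:Z(G)O_2(G)|,\ |G|)$$
is lexicographically minimal. Then $b$ is faithful, and it is quasi-primitive by 2.1(b). Applying 2.1(c) to $O_{2'}(G)\times O_2(G)$ shows that $O_{2'}(G)\le Z(G)$. So the blocks of the components are faithful. They are not nilpotent, by 2.1(c) applied to their normal closures. In odd type they are isolated, by Proposition 2.6. ∎

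## 3. Fusion systems and normal subgroups

Let $b$ cover a $G$-stable block $c$ of $N\unlhd G$, and put $D=P\cap N$. Choose a block $f_P$ of $C_N(P)$ covered by $e_P$. For $V\le P$, let $(V,f_V)\le(P,f_P)$ be the Brauer pair on the $G$-algebra $kN$. Then $e_V$ covers $f_V$, and $(D,f_D)$ is a maximal $c$-Brauer pair. Let $\mathcal E$ be its fusion system.

For $t\in P$, the idempotent $c$ is also a block of $\langle t\rangle N$, with defect group $\langle t\rangle D$. Its fusion system $\mathcal E_t$ is given by conjugation of the pairs $(V,f_V)$.

In general $\mathcal E$ is not contained in $\mathcal F$. We control the difference with Dade's pairing [Da]. Suppose that $f_V$ has defect group $Z_0=Z(V)\cap N$, and let $C$ be the stabilizer of $f_V$ in $C_G(V)$. Then
$$k[C/Z_0]f_V=\mathcal S\otimes_k\mathcal T.$$
Here $\mathcal S=k[C_N(V)/Z_0]f_V$ is a matrix algebra, and its centralizer $\mathcal T$ is graded by $C/C_N(V)$ with one-dimensional components.

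An element $x\in N_N(V,f_V)$ centralizes $C/C_N(V)$. So it acts on the component of $y\in C$ by a scalar $\omega(x,y)$. This scalar is multiplicative in both variables. It depends on $y$ only through the automorphism of $N$ that $y$ induces, and it equals 1 if $x$ or $y$ lies in $C_N(V)$.

If $\omega(x,\cdot)=1$, then $x$ fixes all blocks of $C$ above $f_V$, and hence fixes $e_V$. Such elements $x$ form a normal subgroup $K_V$ of $N_G(V,f_V)$. It has odd index in $N_N(V,f_V)$, since $k^\times$ has no 2-torsion.

**Lemma 3.1.** *Let $R=O_2(\mathcal F)$.*

(a) *$R\cap N=O_2(\mathcal E)$.*

(b) *If $R\cap N\le Z(N)$ and $t\in R$, then $t\in O_2(\mathcal E_t)$.*

*Proof.* Take $t=1$ in (a), and put $R_0=\langle t\rangle(R\cap N)=R\cap\langle t\rangle D$. Let $V$ be essential in $\mathcal E_t$. We first show that $R_0\le V$.

In (a), the 2-group $\mathrm{Aut}_{R_0}(V)$ is normal in $\mathrm{Aut}_{\mathcal F}(V)$ and lies in $\mathrm{Aut}_{K_V}(V)$. Hence it lies in $O_2(\mathrm{Aut}_{\mathcal E}(V))=\mathrm{Inn}(V)$. So $N_{R_0}(V)\le V$, which gives $R_0\le V$.

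In (b), we have $R\cap N\le V$ and $[t,V]\le R\cap N$. The centralizer of $V/(R\cap N)$ in $\mathrm{Aut}_{\mathcal E_t}(V)$ is a normal 2-subgroup, because $R\cap N\le Z(N)$. So $t\in V$.

In both cases $VK_V$ induces a normal subgroup of odd index in $\mathrm{Aut}_{\mathcal E_t}(V)$, and this subgroup lies in $\mathcal F$. So $O^{2'}(\mathrm{Aut}_{\mathcal E_t}(V))$ normalizes $R_0$. The same conclusions hold for all conjugates of $R_0$ under $\mathrm{Aut}_{\mathcal E_t}(\langle t\rangle D)$. By Alperin's fusion theorem, their product is normal in $\mathcal E_t$. This proves (b) and one inclusion in (a).

For the other inclusion, an $\mathcal F$-morphism defined on $V\le D$ is induced by an element $g$ which, after multiplication by an element of $C_G(V)$, carries $f_V$ to $f_{{}^gV}$. As $G=N_G(D,f_D)N$, this morphism is an $\mathcal E$-morphism followed by an automorphism of $\mathcal E$. So the terms of the upper central series of $O_2(\mathcal E)$ are strongly $\mathcal F$-closed. Thus $O_2(\mathcal E)\unlhd\mathcal F$ by [AKO, Proposition I.4.6]. ∎

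By the Fong–Reynolds correspondence, (a) also holds without the stability assumption, for a suitable choice of $(P,e_P)$.

## 4. Proof of Theorems 1.1 and 1.2

We use Goldschmidt's theorem in the following form.

**Theorem 4.1** ([Go]). *Let $Y$ be a finite group with no non-trivial solvable normal subgroup. If $Y$ has a non-trivial strongly closed abelian 2-subgroup, then some component of $Y$ is a Bender group, $PSL_2(q)$ with $q\equiv\pm3\pmod 8$, $J_1$, or ${}^2G_2(q)$.*

Let $U\rtimes H$ be a Borel subgroup of a Bender group. Then $U/\Phi(U)$ is a non-trivial irreducible $H$-module. The subgroup $\Phi(U)$ is either trivial, or central and a non-trivial irreducible $H$-module not isomorphic to $U/\Phi(U)$. Consequently:

**(B)** $C_U(H)=1$. Every non-trivial abelian $H$-invariant subgroup of $U$ is elementary abelian of order at least 4. Every 2-element of $\mathrm{Aut}(U)$ commuting with $H$ is trivial.

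Let $(X,c)$ be terminal with $O_2(X)=1$. Let $D$ be a defect group, $\mathcal E$ the fusion system and $U=O_2(\mathcal E)$. An *extension* is a group $Y\ge X$ with $|Y:X|\le2$ and $C_Y(X)=Z(X)$ which stabilizes $c$. Write $\mathcal E_Y$ for the fusion system of $c$ as a block of $Y$, on a compatibly chosen defect group $D_Y\ge D$.

**Proposition 4.2.** *One of the following holds.*

(i) *$O_2(\mathcal E_Y)=1$ for every extension $Y$.*

(ii) *$C_{D_Y}(U)\le U$ for every extension $Y$. Some odd-order subgroup $H\le\mathrm{Aut}_{\mathcal E}(U)$ maps onto the Fitting subgroup of $\mathrm{Out}_{\mathcal E}(U)$, and $U\rtimes H$ is a Borel subgroup of a Bender group. In addition, at least one of the following holds:*

- *(α) $c$ is principal;*
- *(β) every odd-order automorphism of $X$ centralizing $U$ is inner;*
- *(γ) $X$ has type $E_7$, and a diagonal automorphism stabilizes $(U,f_U)$ and inverts $H$.*

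The proof occupies Lemmas 4.3–4.7. Three observations will be used repeatedly.

First, suppose that $U=1\ne O_2(\mathcal E_Y)$, or that $D\cong C_2\times C_2$ and $C_{D_Y}(D)\neq D$. Then $D_Y=D\times\langle t\rangle$, with $t$ an involution central in $\mathcal E_Y$. This follows from Lemma 3.1 in the first case and from coprime action in the second. We call such a $t$ *exceptional*. The group $C_X(t)$ then has a block with defect group $D$ and fusion system $\mathcal E$.

Second, $U=1$ if the involutions of $D$ are all $\mathcal E$-conjugate and do not all commute.

Third, recall that a group $W$ has *characteristic 2* if $C_W(O_2(W))\le O_2(W)$. This property passes to centralizers of 2-subgroups. A central extension of $W$ by a group $Z$ of odd order has exactly one block over each character of $Z$.

**Lemma 4.3.** *Proposition 4.2 holds in the following cases:*

- *$c$ is principal;*
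- *$X/Z(X)$ is of Lie type in characteristic 2, the Tits group, or ${}^2G_2(q)$;*
- *$c$ has maximal defect and $X$ is a triple cover of $\mathfrak A_6$, $M_{22}$, $J_3$, $Suz$, $Fi_{22}$, $Fi_{24}'$, $G_2(3)$, $\Omega_7(3)$ or $PSU_4(3)$.*

*Proof.* The non-principal blocks of the Tits group have defect zero, and those of ${}^2G_2(q)$ are nilpotent [Wa]. In defining characteristic, $c$ has maximal defect [Hu].

We claim that $\mathcal E_Y$ is the fusion system of the group $Y$. This is clear if $c$ is principal. Otherwise there is an involution $z\in Z(D_Y)\cap X$ whose centralizer in $Y/Z(X)$ has characteristic 2. In defining characteristic this is the Borel–Tits theorem. For the listed covers it can be read from [At]; only those of $\mathfrak A_6$ and $PSU_4(3)$ have proper extensions, and they have one class of involutions.

Every centric subgroup $V$ contains $z$. So $C_Y(V)$ has just one block over the central character of $c$, and $\mathrm{Aut}_{\mathcal E_Y}(V)=\mathrm{Aut}_Y(V)$. This proves the claim.

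Now (i) holds unless $X/Z(X)$ appears in Theorem 4.1. In that case $U=D$, and $D\rtimes\mathrm{Out}_{\mathcal E}(D)$ is a Borel subgroup of a Bender group or is $2^3{:}7{:}3$.

For a Bender group, automorphisms centralizing $D$ are inner [GLS, §3.1], which gives (ii) with (β). For the other groups $c$ is principal. Their only proper extensions are the groups $PGL_2(q)$, where $D_Y$ is dihedral of order 8. So (ii) holds with (α). ∎

**Lemma 4.4.** *Proposition 4.2 holds if $X$ is not of odd type.*

*Proof.* In the cases not covered by Lemma 4.3, $\mathrm{Out}(X)$ is a 2-group, so (β) holds.

Let $X=\mathfrak A_n$ with $c$ non-principal. The block of $\mathfrak S_n$ above $c$ has the fusion system of $\mathfrak S_{2w}$, where $w\ge2$ is its weight [P1]. We get (ii) if $w=2$. If $w\ge3$, we get (i) from Theorem 4.1 and Lemma 3.1.

There remain the sporadic groups and finitely many triple covers. We use their known blocks and involution centralizers; see [La], [At] and [Mac]. One of the following holds.

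1. $c$ is the block of defect 7 of $Ly$, or a block of maximal defect of $3.McL$ or $3.O'N$.
2. $X=Co_3$, $D\cong C_2^3$, and the inertial quotient is $7{:}3$.
3. $X$ is $HN$ or the Monster, $D$ is semidihedral of order 16, and $c$ has three simple modules.
4. $D$ is dihedral of order 4 or 8.

In case 1, $X$ has one class of involutions. Modulo $Z(X)$, the centralizers are $2.\mathfrak A_{11}$, $2.\mathfrak A_8$ and $4.PSL_3(4).2$. In each case just one block of the centralizer induces to $c$. As $D$ has non-commuting involutions, $U=1$.

In case 2, $U\rtimes H=2^3{:}7$. In cases 3 and 4, either $U=1$, or $\mathcal E$ is the fusion system of $\mathfrak A_4$ or $\mathfrak S_4$ and $U\rtimes H=\mathfrak A_4$. This finishes the proof when there is no proper extension.

For the triple covers still in question, outer automorphisms invert the centre, so they do not stabilize $c$. Proper extensions occur only for the following groups. For all of them, $c$ has three simple modules and belongs to case 3 or 4.

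| $X$ | $C_X(t)$ for the outer involutions $t$ |
|---|---|
| $M_{12}$ | $2\times\mathfrak A_5$ |
| $J_2$ | $PGL_2(7)$ |
| $HS$ | $\mathfrak S_8$, $2^4.\mathfrak S_5$ |
| $Suz$ | $J_2.2$, $M_{12}.2$ |
| $He$ | $3.\mathfrak S_7$ |
| $O'N$ | $J_1$ |
| $HN$ | $\mathfrak S_{10}$ |
| $Fi_{24}'$ | $Fi_{23}$, $2^2.PSU_6(2).\mathfrak S_3$ |

None of these centralizers has a block with defect group $D$ and three simple modules. For dihedral and semidihedral defect groups, the fusion system determines the number of simple modules. So there is no exceptional involution. ∎

Now let $X$ be a quotient of $K=\mathbf K^F$, defined over $\mathbb F_q$ with $q$ odd, and let $c$ be non-principal. A non-trivial isolated element $s$ of odd order has $\Phi(s)$ of one of the following types:

- $A_2$ in $G_2$, $A_2^2$ in $F_4$, $A_2^3$ in $E_6$, or $A_5A_2$ in $E_7$;
- $A_8$, $A_4^2$ or $E_6A_2$ in $E_8$.

We quote the following from [En, Théorème A and §3.2] and [KM, Theorem 1.2 and §§3–6].

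**(L1)** In types $A$–$D$, including ${}^3D_4$, the principal block is the only unipotent block. In type $E_6$ there are two further unipotent blocks, both of defect zero. Non-principal unipotent blocks of positive defect occur only in $E_7$ and $E_8$, and each has two. In $E_7$ there are no other non-principal unipotent blocks, and these two have dihedral defect groups of order $(q^2-1)_2$ in the adjoint group.

**(L2)** A series of type $E_6A_2$ in $E_8$ consists of three blocks, all of positive defect.

**(L3)** A defect group of the block of $K$ lifting $c$ contains $Z(\mathbf L)^F_2$ for a proper Levi subgroup $\mathbf L=C^\circ_{\mathbf K}(Z(\mathbf L)^F_2)$. If $q\equiv1\pmod4$, then $\mathbf L$ is split; if in addition $\mathbf K=E_7$ and $s\ne1$, then $Z(\mathbf L)$ has split rank at least 2. For the two non-principal unipotent blocks of $E_7$, the group $Z(\mathbf L)^F_2$ is cyclic of order at least 4.

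For the next lemma, let $\mathbf H$ be connected reductive in odd characteristic, with $Z(\mathbf H)/Z^\circ(\mathbf H)$ a 2-group. This property passes to connected centralizers of 2-elements. It implies that semisimple elements of odd order in $\mathbf H^*$ have connected centralizers. So each series has an irreducible semisimple character
$$\chi_s=\pm|\mathbf H^F|^{-1}\sum_{(\mathbf T,\theta)}|\mathbf T^F|\,R_{\mathbf T}^{\mathbf H}(\theta),$$
where the sum is over all pairs in the series. We call the block of $\chi_s$ the *leading block* of the series.

**Lemma 4.5.** (a) *If $(u,f)$ is a Brauer element of a block of $\mathbf H^F$, and $f$ covers a leading block of $C^\circ_{\mathbf H}(u)^F$, then the block is leading.*

(b) *If all components of $\Phi(s)$ have type $A$–$D$, then the series is a single block.*

*Proof.* (a) Elements $v\in C_{\mathbf H}(u)^F$ of odd order lie in $C^\circ_{\mathbf H}(u)$. The Deligne–Lusztig character formula gives
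$$\chi_s(uv)=\sum_{s'}\pm\chi_{s'}(v),$$
where $s'$ runs over the series of $C^\circ_{\mathbf H}(u)$ which map to $s$ under (D3). The characters $\chi_{s'}$ lie in distinct blocks. Now apply Brauer's second main theorem.

(b) We use induction on $\dim\mathbf H$. If a defect group contains an element outside $Z(\mathbf H)$, apply (D3), induction and (a). Otherwise the block has central defect. Jordan decomposition then gives a unipotent character of central defect for each simple factor of $C_{\mathbf H^*}(s)$, taken in simply connected form. By (L1) there is no such factor. So $\mathcal E(\mathbf H^F,s)=\{\chi_s\}$, and the block is leading. ∎

Let $\mathbf K\le\tilde{\mathbf K}$ be a regular embedding, trivial if $Z(\mathbf K)=1$. Let $\tilde c$ be a block of $\tilde K=\tilde{\mathbf K}^F$ above $c$, with label $s$ and fusion system $\tilde{\mathcal E}$.

**Lemma 4.6.** *Unless $c$ is a unipotent block of $E_7(q)$, we have $O_2(\tilde{\mathcal E})\le Z(\tilde K)$.*

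*Proof.* **Case 1: $\tilde c$ is leading and $\mathbf K\neq G_2$.** Then $s$ is not central. The roots whose coroots lie in $\Phi(s)$ define an $F$-stable subgroup $\mathbf J\le\tilde{\mathbf K}$ dual to $C_{\tilde{\mathbf K}^*}(s)$. (Ruhstorfer [Ru2] used this subgroup to identify the defect groups.) It is the connected centralizer of an element of odd order, and $s$ defines a linear character $\theta$ of $\mathbf J^F$.

Let $S$ be a Sylow 2-subgroup of $\mathbf J^F$, and let $V\le S$. The component group of $C_{\tilde{\mathbf K}}(V)$ is a 2-group, so the element defining $\mathbf J$ lies in $C^\circ_{\tilde{\mathbf K}}(V)$. Hence $C^\circ_{\mathbf J}(V)$ has maximal rank in $C^\circ_{\tilde{\mathbf K}}(V)$. The restrictions of $\theta$ to its $F$-stable maximal tori define one series $\mathcal Y_V$ of $C^\circ_{\tilde{\mathbf K}}(V)$.

If $V\unlhd V'\le S$ with cyclic quotient, then the map in (D3) sends $\mathcal Y_{V'}$ to $\mathcal Y_V$, because $\theta$ is $V'$-invariant. Choose a Brauer pair $(S,g_S)$ with $g_S$ covering a block in $\mathcal Y_S$. By (D3), for every subpair $(V,g_V)$ the block $g_V$ covers a block in $\mathcal Y_V$.

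For $u\in S$, the group $C_{\tilde{\mathbf K}}(u)$ is connected. We claim that $g_{\langle u\rangle}$ is its leading block in $\mathcal Y_{\langle u\rangle}$. This is Lemma 4.5(b), unless $\mathbf J$ has type $E_6A_2$. In that case choose an involution $v\in Z(S)$ in the $E_6$ factor. Apply Lemma 4.5(b) to $\mathcal Y_{\langle u,v\rangle}$, and then Lemma 4.5(a) inside $C_{\tilde{\mathbf K}}(u)$.

In particular $g_1=\tilde c$. The pair $(S,g_S)$ is maximal, since $|S|=|C_{\tilde{\mathbf K}^*}(s)^F|_2$ bounds the orders of defect groups in the series [KM, Lemma 2.6]. The claim also shows that $\mathbf J^F$-conjugate elements of $S$ are $\tilde{\mathcal E}$-conjugate.

So the centre of $O_2(\tilde{\mathcal E})/O_2(Z(\tilde K))$ gives a strongly closed abelian subgroup of $\mathbf J^F/Z(\mathbf J^F)$. Here we use that $Z(\mathbf J^F)/Z(\tilde K)$ has odd order. The components of $\mathbf J^F/Z(\mathbf J^F)$ are groups $PSL_n^\pm$ with $n\ge3$ and $E_6^\pm$, over fields of odd order. Theorem 4.1 gives the result.

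**Case 2: $\mathbf K=G_2$, or $\tilde c$ is not leading.** In the latter situation $\mathbf K=E_8$, and $\Phi(s)$ has type $E_8$ or $E_6A_2$. Let $(u,f)$ be a $c$-Brauer element with $u$ an involution.

In $G_2$, the Weyl group of $\Phi(s)$ is transitive on the three involutions of a maximal torus. In $E_8$, Lemma 4.5 shows that $f$ is not leading and that its root system has an exceptional component. So $C_{\mathbf K}(u)$ has type $E_7A_1$. If $s\ne1$, then $u$ is one of the three involutions of the torus killed by the roots of $E_6$, and the Weyl group of $\Phi(s)$ is again transitive on these.

In all cases, therefore, $u$ and the series of $f$ are unique up to $K$-conjugacy. In $G_2$ this series is one block. In $E_8$ it has two non-leading blocks, by (D1) and (L1). Each of the two non-leading blocks of $K$ of positive defect in the series $s$ needs at least one of them. So in all cases the involutions of $D$ form one $\mathcal E$-class.

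If $s\ne1$, then (D1), applied in $C_{\mathbf K}(u)$, shows that a defect group of $f$ contains a Sylow 2-subgroup of $GL_2(q)$ or $GU_2(q)$. If $s=1$, then $f$ covers the principal block of $SL_2(q)$ and a non-principal unipotent block of $E_7(q)$. By (L3), its defect groups contain $Q_8\circ C_4$. In both cases $D$ has non-commuting involutions, so $U=1$. ∎

**Lemma 4.7.** *Proposition 4.2 holds if $X$ is of odd type.*

*Proof.* An involution $t\in\mathrm{Aut}(X)$ is inner-diagonal, or a graph automorphism in type $E_6$, or induced by a Frobenius map $F_0$ with $F_0^2=F$ [GLS, §§2.5, 4.9]. In the last case $q=q_0^2$.

First let $c$ be a unipotent block of $E_7(q)$. By (L1), $D$ is a non-cyclic subgroup of index 2 in a dihedral defect group of the adjoint group. If $|D|=4$, then $q$ is not a square, and (ii) holds with (γ).

If $|D|>4$, a diagonal automorphism exchanges the two classes of four-subgroups of $D$. So both classes are essential, $U=1$, and $D$ is the focal subgroup of $\mathcal E$. An exceptional involution $t$ is not inner-diagonal, by (L1). Hence $C_X(t)\cong E_7(q_0)_{\rm ad}$, and a block of this group has its defect group $D$ inside the subgroup of index 2.

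This is impossible. The block contains a character with a label of odd order. Multiplication by the linear character of order 2 changes its Lusztig series, so the character restricts irreducibly to the subgroup of index 2. The covered block is therefore stable, and the defect groups are not contained in that subgroup. So (i) holds.

In the remaining cases, Lemmas 4.6 and 3.1 show that $U=1$ and that an exceptional involution $t$ is not inner-diagonal. We exclude the other two possibilities.

Suppose that $t$ is induced by $F_0$. It centralizes the group $Z(\mathbf L)_2^F$ of (L3) modulo $Z(K)$. So $F_0$ stabilizes $\mathbf L$ and the maximal split subtorus $\mathbf S$ of its centre. Then
$$2^{\dim\mathbf S}\le|\mathbf S^F:\mathbf S^{F_0}|_2\le|Z(K)|_2,$$
because the index is a product of $\dim\mathbf S$ factors $q_0\pm1$. This contradicts (L3).

Suppose that $t$ is a graph automorphism, so that $\mathbf J$ has type $A_2^3$. An $F$-orbit of its factors gives a group $SL_3^\epsilon(q^d)$ with $d\le3$, where $\epsilon=1$ if $d=2$. In this group choose the torus of order $(q^d-\epsilon)^2$ if $q^d\equiv\epsilon\pmod4$, and the torus of order $q^{2d}-1$ otherwise. Let $\mathbf T$ be the resulting maximal torus of $\mathbf K$, and put $E=\mathbf T_2^F$.

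For the first choice, the 2-part of the torus is homocyclic of exponent at least 4. For the second, it is cyclic of order $m\ge8$, and the six roots act on it with exponents $\pm1$, $\pm(1+m/2)$ and $\pm(2+m/2)$. If $d=2$, then $q\not\equiv\pm1$ modulo the exponent $(q^2-1)_2$. It follows that no root of $\mathbf J$ is trivial on $E$. Two distinct roots agree on $E$ only if they lie in different factors of an orbit with $d=3$.

By Lemma 4.5(b), the blocks of $K$ in the series of $c$ are $\tilde K$-conjugate. After conjugating, (D3) gives a $c$-Brauer pair $(E,f)\le(D,f_D)$ with $f$ above the series of $(\mathbf T,\theta)$ in $C^\circ_{\mathbf K}(E)$. This series has empty root system, so it is a single conjugacy class of pairs.

Since $t$ centralizes $E$ and fixes $f$, some element of $tC_K(E)$ stabilizes $(\mathbf T,\theta)$. Let $t'$ be its 2-part. It commutes with $F$, so it normalizes each factor of an orbit with $d=3$. It also centralizes $E$, so it fixes every root of $\mathbf J$. Hence $t'$ centralizes $\mathbf T$ and is an inner automorphism of $\mathbf K$, a contradiction. So (i) holds. ∎

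**4.8. Proof of Theorem 1.2.** By 2.1(a) we may take $(G,b)$ as in Theorem 2.2. It suffices to prove that $Q\unlhd G$. We first show that $Q$ centralizes every component $X$.

Let $N$ be the normal closure of $X$, and let $G_0$ be the kernel of the action of $G$ on the conjugates of $X$. The centralizer of $P\cap G_0$ lies in $G_0$, because the blocks of the components have non-central defect. So $(P\cap G_0,e_{P\cap G_0})$ is a maximal Brauer pair for the block of $G_0$ below $b$.

We use the notation of Section 3 for $X\unlhd G_0$, and put $U=O_2(\mathcal E)$. By Lemma 3.1(a), $U=R\cap X$. Also $R\cap N$ is the product of the corresponding subgroups of the conjugates of $X$, since the block of $N$ has the central product fusion system.

Let bars denote images in $\bar X=X/O_2(X)$. If $t\in P\cap G_0$ and $t^2$ induces an inner automorphism of $X$, then
$$Y_t=\langle t\rangle X/O_2(\langle t\rangle X)$$
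is an extension of $\bar X$. Its fusion system is the corresponding quotient of $\mathcal E_t$. We apply Proposition 4.2 to $\bar X$.

*Suppose that (i) holds.* Then $[R,D]\le R\cap N\le Z(N)$, and likewise for the other conjugates of $X$. As $D\not\le Z(X)$, this gives $R\le G_0$. If some $t\in R$ induced an automorphism of order 2 on $X$, then Lemma 3.1 would put its non-trivial image in $O_2(\mathcal E_{Y_t})=1$. So $R$, and hence $Q$, centralizes $X$.

*Suppose that (ii) holds.* Choose $x\in N_X(U,f_U)$ of odd order inducing a generator of $H$ on $\bar U$. We claim that $\omega(x,y)=1$ for every automorphism $y$ of $X$ which centralizes $U$ and fixes $f_U$.

- Under (α), $\mathcal S=k$ and $C_X(U)$ acts trivially on it, so the commutator $[x,y]$ maps to 1.
- Under (β), the odd part of $y$ is inner.
- Under (γ), the given automorphism inverts $x$ modulo $UC_X(U)$. It fixes $y$ modulo inner automorphisms, since $\mathrm{Out}(X)$ is abelian. So $\omega(x,y)=\omega(x,y)^{-1}$, and $k$ has characteristic 2.

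This proves the claim. Now put $V=R\cap N$. Then $C_G(V)\le G_0$, $C_X(V)=C_X(U)$ and $f_V=f_U$. By the claim, $x$ induces an element of $\mathrm{Aut}_{\mathcal F}(V)$. So for $t\in R$, the commutator $[x,t]$ acts on $V$ as an element of the normal 2-subgroup $\mathrm{Aut}_R(V)$.

If $t$ moved $X$, this commutator would act non-trivially with odd order. The same applies to each conjugate of $X$, so $R\le G_0$. Then $t$ normalizes the Fitting subgroup of $\mathrm{Out}_{\bar{\mathcal E}}(\bar U)$, and it centralizes this subgroup because its order is odd.

After multiplication by an element of $U$, the element $t$ commutes with $H$ on $\bar U$. By (B), it then centralizes $\bar U$. Applying (ii) to the powers of $t$ shows that $t$ acts on $X$ as an element of $U$. Therefore
$$R=U\,C_R(X).$$

So $x$ normalizes $R$, with $[R,x]=[U,x]$, $C_X(R)=C_X(U)$ and $f_R=f_U$. By the claim, $x$ fixes $e_R$. Let $H_1\le\mathrm{Aut}_{\mathcal F}(R)$ be the cyclic group that it induces. We have
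$$\langle x\rangle UC_X(U)\ \unlhd\ N_X(R,e_R,f_R)\ \unlhd\ N_{G_0}(R,e_R,f_R).$$
The last group induces the same automorphisms of $R$ as $N_{G_0}(R,e_R)$, which is normal in $N_G(R,e_R)$. Hence $H_1$ has subnormal image in $\mathrm{Out}_{\mathcal F}(R)$. Modulo its centre, $[R,H_1]\rtimes H_1$ is $\bar U\rtimes H$. So $H_1$ is a Bender torus.

By hypothesis $Q\le C_R(x)$. Since $C_{\bar U}(H)=1$ and $R=UC_R(X)$, it follows that $Q$ centralizes $X$.

We have shown that $Q$ lies in the centralizer $C$ of the layer of $G$. The generalized Fitting subgroup of $C$ is $O_2(G)\times O_{2'}(G)$, so $C/O_{2'}(G)$ has characteristic 2. The block of $C$ below $b$ therefore has the fusion system of $C$, whose largest normal subgroup is $O_2(G)$. Lemma 3.1(a) gives $Q\le O_2(G)$.

As $b$ is quasi-primitive, $G$ fixes $e_{O_2(G)}$, so it acts on $O_2(G)$ by $\mathcal F$-automorphisms. These preserve $Q$. Hence $Q\unlhd G$. ∎

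**4.9. Proof of Theorem 1.1.** A strongly closed abelian subgroup is normal in $\mathcal F$ [AKO, Proposition I.4.6]. Let $H$ be a Bender torus. Then $A=[A,H]\times C_A(H)$, and $[A,H]$ embeds as an abelian $H$-invariant subgroup in the Sylow 2-subgroup of the associated Borel subgroup. By (B), $[A,H]$ is trivial or elementary abelian of order at least 4. The hypothesis on $A$ excludes the latter. So every Bender torus centralizes $A$, and Theorem 1.2 applies. ∎
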